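\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cok}{\overline{\mathrm{co}}(\cK_{+})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Reflection Positivity by the Binomial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jaffe and Janssens that
characterizes reflection positivity by coupling constants, for bosons,
fermions, and parafermions. The main implication follows from one
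binomial expansion, whose terms are bounded by means of reflection
positivity itself. The proof is valid for locally convex algebras, and
it needs neither continuity nor differentiability of the exponential map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reflection positivity entered quantum field theory with the work of
Osterwalder and Schrader \cite{OS73}, and soon became a tool for proving
phase transitions in lattice systems \cite{FILS78}. In both subjects one
starts from a reflection positive functional $\tau$, and asks which
Hamiltonians $H$ yield a reflection positive Boltzmann functional
\[
  \tau_{H}(X)=\tau(X\,e^{-H})\,.
\]

Jaffe and Janssens \cite{JJ17} gave an answer for $\Z_p$-graded, locally
convex algebras. It suffices that $H=H_-+H_0+H_+$, where $H_+$ belongs
to one half of the system, $H_-=\Theta(H_+)$ is its mirror image, and
$-H_0$ lies in a closed cone generated by `squares' $\Theta(A)\circ A$.
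For factorizing $\tau$, such a decomposition exists exactly when all
$\tau_{\beta H}$ with $\beta\geq0$ are reflection positive, and exactly
when the couplings between the two halves form a positive semidefinite
matrix. This is a relative of Schoenberg's theorem \cite{S38}.

\subsection{Earlier Proofs}
The substance of the theorem is sufficiency. The obstacle is that
$-H_--H_+$ need not lie in the cone, so the terms of the exponential
series have no definite sign. We know of three ways around this.

The first separates $H_0$ from $H_\pm$ by the Lie--Trotter product
formula, and proves positivity for each of the two exponentials; see
\cite{FILS78} and, recently, \cite[\S2]{LZ25}. The product formula rests
on norm estimates.

The second is that of \cite{JJ16,JJ17}, also used by Jaffe and Liu
\cite{JL17,JL19}. One begins with the case $H_\pm=0$. One applies it to a
perturbation of $H$, obtained by completing a square at the cost of a
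divergent constant. One then extracts the constant from the exponential,
and finally removes the perturbation, assuming that $\exp$ is continuous.

The third is the Schoenberg correspondence of Sch\"urmann \cite{Sch85},
as extended by Bhat, Chakraborty, and Franz \cite[Theorem~3.1]{BCF23}.
It concerns cones with interior in a Banach algebra. The generator is
perturbed by an interior point, a compactness argument makes Euler's
formula $e^X=\lim(\one+X/n)^n$ applicable, and the perturbation is then
removed.

\subsection{Polynomials, Majorants}
We work directly with the powers $T_{1/n}^{\,n}$ of the element
\[
  T_t=\Theta(\one-tH_+)(\one-tH_+)-tH_0
\]
of the cone. The square is that of \cite{JJ17}, rescaled, and $T_t$ is
the analogue of the familiar first-order Kraus step for the Lindblad
equation; see for example \cite{CL21}. The question is how to let
$n\to\infty$ without a norm.

Our observation is that positivity supplies the estimate. If $Z$ is a
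linear combination of elements of the cone with coefficients of modulus
at most one, then the moments of $Z$ are bounded by those of the sum $M$
of these elements. This is Cauchy's method of majorants, with the cone in
the role of the positive numbers; we have not seen it used for this
problem.

Sufficiency is thereby reduced to the binomial theorem, the triangle
inequality, and dominated convergence for one numerical series. There is
no preliminary case, no product formula, and no constant to extract. The
only property of the exponential that we use is that its series
converges.

\subsection{Overview}
In \S\ref{sec:setting} we fix the definitions. In \S\ref{sec:suff} and
\S\ref{sec:char} we prove Theorems~4.10 and~5.10 of \cite{JJ17}, without
their continuity and differentiability assumptions on $\exp$. The new
argument is in \S\ref{sec:suff}. The product rule in \S\ref{sec:setting}
and the linear algebra in \S\ref{sec:char} follow the ideas of
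\cite{JJ17}; we prove them in full, so that no earlier result on
reflection positivity is assumed. The examples in \S\ref{sec:examples}
concern the hypotheses, and play no part in the proofs.

\section{Reflection Positivity for Graded Algebras}\label{sec:setting}

\subsection{Reflections and Doubles}
Fix an integer $p\geq0$, and numbers $\zeta$ and $q=\zeta^2$ of modulus
one with $q^p=\zeta^{p^2}=1$. Then $\zeta^{k^2}$ makes sense for
$k\in\Z_p=\Z/p\Z$.

Let $\A=\bigoplus_{k\in\Z_p}\A^k$ be a graded, unital, complex algebra
with a Hausdorff locally convex topology and a separately continuous
product. We write $\abs{A}=k$ for $A\in\A^k$. As is implicit in
\cite{JJ17}, the subalgebra $\A^0$ is closed. For $p=0$ the direct sum may
be merely dense; we then understand that the projection onto $\A^0$
extends continuously to $\A$ and preserves graded subalgebras.

A \emph{reflection} is a continuous antilinear homomorphism
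$\Theta\colon\A\to\A$ with $\Theta^2=\mathrm{Id}$ and
$\Theta(\A^k)=\A^{-k}$. Fix one, together with a graded subalgebra $\A_+$
containing $\one$, and put $\A_-=\Theta(\A_+)$. Throughout, $\A$ is the
\emph{$q$-double} of $\A_+$. That is, $\A_-\A_+$ spans a dense subspace,
and homogeneous elements $A_\pm\in\A_\pm$ satisfy
\begin{equation}\label{eq:exchange}
  A_-A_+=q^{\abs{A_-}\abs{A_+}}A_+A_-\,.
\end{equation}

\subsection{The Twisted Product and the Cone}
For homogeneous $A,B\in\A_+$, put
\[
  \Theta(A)\circ B=
  \begin{cases}
    \zeta^{\abs{A}^2}\,\Theta(A)B & \text{if }\abs{A}=\abs{B},\\
    0 & \text{otherwise,}
  \end{cases}
\]
and extend this additively to finite sums of homogeneous elements. Let
$\cK_+$ be the set of all $\Theta(A)\circ A$ with $A\in\A_+$ homogeneous.
It contains $\one$ and is stable under multiplication by nonnegative
numbers, so its closed convex hull $\cok\subseteq\A^0$ is a convex cone.
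If $A=\sum_kA_k$ is a finite sum with $A_k\in\A_+$ of degree $k$, then
\begin{equation}\label{eq:squares}
  \Theta(A)\circ A=\sum_k\Theta(A_k)\circ A_k\in\cok\,.
\end{equation}

\begin{definition}[\bf Reflection Positivity]
A linear functional on $\A$ is neutral if it vanishes on $\A^k$ for all
$k\neq0$. It is reflection positive if, in addition, it is nonnegative
on $\cK_+$.
\end{definition}

\begin{lemma}[\bf Product Rule]\label{lem:product}
Let $A,B\in\A_+$ have degree $k$, and let $A',B'\in\A_+$ have degree $l$.
Then
\[
  (\Theta(A)\circ B)\,(\Theta(A')\circ B')=\Theta(AA')\circ BB'\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:exchange}, $B\,\Theta(A')=\zeta^{2kl}\,\Theta(A')B$. Both
sides therefore equal $\zeta^{(k+l)^2}\Theta(AA')BB'$.
\end{proof}

\section{Sufficient Conditions}\label{sec:suff}

\begin{theorem}[\bf Sufficiency]\label{thm:suff}
Assume that the exponential series converges at every point of $\A$, and
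let $\tau$ be a continuous, reflection positive functional. Suppose that
$H\in\A^0$ can be written as
\begin{equation}\label{eq:decomp}
\begin{gathered}
  H=H_-+H_0+H_+\,,\\
  H_+\in\A_+\,,\qquad H_-=\Theta(H_+)\,,\qquad -H_0\in\cok\,.
\end{gathered}
\end{equation}
Then $\tau_H$ is continuous and reflection positive.
\end{theorem}

\begin{proof}
The functional $\tau_H$ is continuous and neutral, since multiplication by
$e^{-H}\in\A^0$ is continuous and preserves degrees. As $H-H_0\in\A^0$, we
may replace $H_\pm$ by their components of degree zero. Fix $K\in\cK_+$,
and put $\varphi(X)=\tau(KX)$. We must show that $\varphi(e^{-H})\geq0$.

First, for all $m\geq0$,
\begin{equation}\label{eq:words}
  \varphi(K_1\cdots K_m)\geq0
  \qquad\text{if }K_1,\dots,K_m\in\cok\,.
\end{equation}
For factors in $\cK_+$ this holds by Lemma~\ref{lem:product}. It extends
to $\cok$ one factor at a time, since the left side is linear and
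continuous in each factor.

Let $Y=H_-H_+\in\cK_+$. For $0\leq t\leq1$, put $Z_t=-H+tY$ and
\begin{equation}\label{eq:T}
  T_t=\one+tZ_t=\Theta(\one-tH_+)(\one-tH_+)-tH_0\in\cok\,.
\end{equation}
Then $Z_t=T_1-\one-(1-t)Y$. Expand $Z_t^k$ into the $3^k$ words in the
letters $T_1$, $\one$, $Y$. Each coefficient has modulus at most one, and
$\varphi$ is nonnegative on each word by \eqref{eq:words}. Hence
\begin{equation}\label{eq:majorant}
  \abs{\varphi(Z_t^k)}\leq\varphi(M^k)\,,
  \qquad\text{where }M=T_1+\one+Y\,.
\end{equation}

By \eqref{eq:words}, \eqref{eq:T}, and the binomial theorem,
\[
  0\leq\varphi\big(T_{1/n}^{\,n}\big)
  =\sum_{k=0}^{\infty}\binom{n}{k}\frac{1}{n^k}\,
   \varphi\big(Z_{1/n}^{\,k}\big)\,.
\]
Since $\varphi(Z_t^k)$ is a polynomial in $t$, the $k^{\rm th}$ term tends
to $\varphi((-H)^k)/k!$ as $n\to\infty$. By \eqref{eq:majorant} its
modulus is at most $\varphi(M^k)/k!$, and these bounds have the finite sum
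$\varphi(e^M)$. Dominated convergence gives $\varphi(e^{-H})\geq0$.
\end{proof}

\section{Necessary and Sufficient Conditions}\label{sec:char}

In this section $\tau$ is \emph{factorizing}. This means that $\tau$ is
continuous and neutral, that $\tau(\Theta(X))=\overline{\tau(X)}$ for all
$X\in\A$, and that there is a continuous, neutral functional $\tau_+$ on
$\A_+$ with
\begin{equation}\label{eq:factor}
  \tau(\Theta(A)\circ B)=\overline{\tau_+(A)}\,\tau_+(B)
\end{equation}
for $A,B\in\A_+$ of equal degree. Taking $A=B$ shows that $\tau$ is
reflection positive.

\subsection{Coupling Constants}\label{sec:couplings}
The couplings in \cite[\S5.1]{JJ17} refer to a finite or countable
homogeneous basis $C_0,C_1,\dots$ of $\A_+$, orthonormal for a strictly
positive form $\tau_+(A^\sharp B)$. Of this structure we retain only two
families of homogeneous elements $C_i,C_i^\sharp\in\A_+$ with
\begin{equation}\label{eq:basis}
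  C_0=\one\,,\qquad
  |C_i^\sharp|=-\abs{C_i}\,,\qquad
  \tau_+(C_i^\sharp C_j)=\delta_{ij}\,.
\end{equation}
Put $B_{ij}=\Theta(C_i)\circ C_j$ and
$\widehat B_{ij}=\Theta(C_i^\sharp)\circ C_j^\sharp$.

\begin{definition}[\bf Coupling Matrix]\label{def:couplings}
A matrix $(J_{ij})$, with $J_{ij}=0$ for $\abs{C_i}\neq\abs{C_j}$, is the
coupling matrix of $H\in\A^0$ if
\begin{equation}\label{eq:expansion}
  -H=\lim_{N\to\infty}\sum_{0\leq i,j\leq N}J_{ij}B_{ij}\,,
\end{equation}
where the row $\sum_jJ_{0j}C_j$ converges in $\A_+$. The couplings across
the reflection plane form the submatrix $J^0=(J_{ij})_{i,j\geq1}$.
\end{definition}

Both series are used in \cite{JJ17}: the first to define the couplings, and
the second to define $H_+$ in the proof of Theorem~5.10. Their convergence
is treated there as automatic, which it is in finite dimensions. In
general it has to be read as part of the hypotheses, since the theorem is
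false otherwise; see \S\ref{sec:convergence}.

\begin{lemma}\label{lem:couplings}
For all $i,j$, one has $\tau(\widehat B_{ij})=\delta_{i0}\delta_{j0}$ and
$-\tau(\widehat B_{ij}H)=J_{ij}$.
\end{lemma}

\begin{proof}
If $\abs{C_i}\neq\abs{C_j}$, all four quantities vanish. Otherwise,
Lemma~\ref{lem:product}, \eqref{eq:factor}, and \eqref{eq:basis} give
$\tau(\widehat B_{ij}B_{kl})=\delta_{ik}\delta_{jl}$ whenever
$\abs{C_k}=\abs{C_l}$. Apply this to $\one=B_{00}$ and to
\eqref{eq:expansion}.
\end{proof}

\subsection{The Characterization}
An infinite matrix is called positive semidefinite if all its finite
principal submatrices are.

\begin{theorem}[\bf Jaffe--Janssens]\label{thm:main}
Assume that the exponential series converges at every point of $\A$, and
let $\tau$ be factorizing. Let $H=\Theta(H)\in\A^0$ have coupling matrix
$(J_{ij})$. The following conditions are equivalent.
\begin{itemize}
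\item[a.] $\tau_{\beta H}$ is reflection positive for every $\beta\geq0$.
\item[b.] $\tau_{\beta H}$ is reflection positive for all sufficiently
small $\beta\geq0$.
\item[c.] $J^0$ is positive semidefinite.
\item[d.] $H$ has a decomposition \eqref{eq:decomp}.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:suff}, applied to $\beta H$, gives
$\mathrm{d}\Rightarrow\mathrm{a}$, and $\mathrm{a}\Rightarrow\mathrm{b}$
is trivial.

$\mathrm{b}\Rightarrow\mathrm{c}$. Let $A=\sum_{i\geq1}x_iC_i^\sharp$ be a
finite linear combination. The function
$\beta\mapsto\tau_{\beta H}(\Theta(A)\circ A)$ is a convergent power
series, and Lemma~\ref{lem:couplings} gives its first two coefficients:
\[
  \tau_{\beta H}(\Theta(A)\circ A)
  =\beta\sum_{i,j\geq1}\overline{x_i}\,J_{ij}\,x_j+O(\beta^2)\,.
\]
The left side is nonnegative for small $\beta>0$, hence so is the
coefficient of $\beta$.

$\mathrm{c}\Rightarrow\mathrm{d}$. We have $J_{j0}=\overline{J_{0j}}$ for
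all $j\geq0$. Indeed, both sides vanish unless $\abs{C_j}=0$. In that case
$\Theta(\widehat B_{0j})=\widehat B_{j0}$ by \eqref{eq:exchange}, and the
claim follows from Lemma~\ref{lem:couplings} and the reflection invariance
of $\tau$ and $H$. Put
\[
  H_+=-\tfrac12J_{00}\one-\sum_{j\geq1}J_{0j}C_j\,,
  \qquad H_-=\Theta(H_+)\,.
\]
Then $-H_--H_+$ consists of the terms of \eqref{eq:expansion} with $i=0$
or $j=0$. So if $H_0=H-H_--H_+$, then $-H_0$ is the limit of
$S_N=\sum_{1\leq i,j\leq N}J_{ij}B_{ij}$. Write the matrix
$(J_{ij})_{1\leq i,j\leq N}$ as $R^*R$, and put $A_r=\sum_jR_{rj}C_j$.
Then $S_N=\sum_r\Theta(A_r)\circ A_r$ lies in $\cok$ by
\eqref{eq:squares}, and therefore so does $-H_0$.
\end{proof}

\section{Examples Concerning the Hypotheses}\label{sec:examples}

\subsection{Weak Topologies}
On a von Neumann algebra with its $\sigma$-weak topology, the product is
separately continuous and the exponential series converges. But $\exp$
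need not be continuous: the Rademacher functions $r_n\in L^\infty[0,1]$
tend to $0$, while $e^{r_n}$ tends to $\cosh1$. Theorems~\ref{thm:suff}
and~\ref{thm:main} apply in this topology nonetheless.

\subsection{Convergence of the Expansions}\label{sec:convergence}
Neither convergence requirement in Definition~\ref{def:couplings} can be
omitted, even under the axioms Q1--Q6 of \cite{JJ17} and with $\exp$
continuous.

Let $\T$ be the unit circle, and let $\Omega=\T\cup\{\frac12,2\}$. Take
$p=1$ and $\A=C(\Omega\times\Omega)$, with
$\Theta(F)(w,z)=\overline{F(z,w)}$. Let $\A_+$ consist of the Laurent
polynomials in $z$. These are dense in $C(\Omega)$, because they are dense
in $C(\T)$, while $(z/2)^n$ and $(2z)^{-n}$ tend to the indicator
functions of the two isolated points. Thus $\A$ is the double of $\A_+$.
Let $\tau$ and $\tau_+$ be the normalized Haar integrals over $\T^2$ and
$\T$, and put $f^\sharp(z)=\overline{f(1/\bar z)}$. Then $\tau$ is
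factorizing, $\tau_+(f^\sharp f)>0$ for $f\neq0$, and the monomials form
an orthonormal, unconditional Schauder basis of $\A_+$.

First let $H$ be the indicator function of the point $(2,2)$. It has no
expansion \eqref{eq:expansion}, since all coefficients would vanish.
Condition (a) holds, as $\tau_{\beta H}=\tau$. The functional
\[
  F\mapsto F(1,1)-F(1,2)-F(2,1)+F(2,2)
\]
is nonnegative on $\cok$ and zero on $\A_\pm$, but it equals $1$ on $H$.
So (d) fails.

Next let $H=\overline{e^w}+e^z$. Now \eqref{eq:expansion} converges, but
its row has no sum in $\A_+$. Condition (a) holds, because $e^{-\beta H}$
has the form $\overline{u(w)}u(z)$. If (d) held, then
$-H_0=\overline{g(w)}+g(z)$, with $g=H_+-e^z$, would be a positive
semidefinite kernel. Its principal $2\times2$ minors are
$-\abs{g(w)-g(z)}^2$, so $g$ would be constant. This is impossible, as
$e^z$ is not a Laurent polynomial on $\T$.

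\begin{thebibliography}{FILS78}

\bibitem[BCF23]{BCF23}
B.~V.~R. Bhat, P.~Chakraborty, and U.~Franz,
\emph{Schoenberg correspondence for $k$-(super)positive maps on matrix
algebras}, arXiv:2301.10679.

\bibitem[CL21]{CL21}
Y.~Cao and J.~Lu,
\emph{Structure-preserving numerical schemes for Lindblad equations},
arXiv:2103.01194.

\bibitem[FILS78]{FILS78}
J.~Fr\"ohlich, R.~Israel, E.~H. Lieb, and B.~Simon,
\emph{Phase transitions and reflection positivity. I. General theory and
long range lattice models}, Comm. Math. Phys. \textbf{62} (1978), 1--34.

\bibitem[JJ16]{JJ16}
A.~Jaffe and B.~Janssens,
\emph{Characterization of reflection positivity: Majoranas and spins},
Comm. Math. Phys. \textbf{346} (2016), arXiv:1506.04197.

\bibitem[JJ17]{JJ17}
A.~Jaffe and B.~Janssens,
\emph{Reflection positive doubles},
J. Funct. Anal. \textbf{272} (2017), arXiv:1607.07126.
Numbering refers to the arXiv version.

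\bibitem[JL17]{JL17}
A.~Jaffe and Z.~Liu,
\emph{Planar para algebras, reflection positivity},
Comm. Math. Phys. \textbf{352} (2017), arXiv:1602.02662.

\bibitem[JL19]{JL19}
A.~Jaffe and Z.~Liu,
\emph{Reflection positivity and Levin-Wen models}, arXiv:1901.10662.

\bibitem[LZ25]{LZ25}
Z.~Liu and Z.~Zhao,
\emph{Topological orders from reflection positive frustration-free
Hamiltonians}, arXiv:2510.20662.

\bibitem[OS73]{OS73}
K.~Osterwalder and R.~Schrader,
\emph{Axioms for Euclidean Green's functions},
Comm. Math. Phys. \textbf{31} (1973), 83--112.

\bibitem[Sch38]{S38}
I.~J. Schoenberg,
\emph{Metric spaces and positive definite functions},
Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\bibitem[Sch85]{Sch85}
M.~Sch\"urmann,
\emph{Positive and conditionally positive linear functionals on
coalgebras}, in: Quantum Probability and Applications II,
Lecture Notes in Math. \textbf{1136}, Springer, 1985.

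\end{thebibliography}

\end{document}
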